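# A short proof that Carleson estimates for bounded solutions imply $A_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig, Kirchheim, Pipher and Toro proved that elliptic measure on a Lipschitz domain is an $A_\infty$ weight if the solutions whose boundary data are indicator functions satisfy a Carleson measure estimate. We give a one-page proof with the same logarithmic bound. Its only PDE estimate is the classical change of pole formula. The proof needs the Carleson estimate only for the transversal derivative. It also yields their criterion comparing the square function with the nontangential maximal function.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain or the region above a Lipschitz graph. Let $L=\operatorname{div}A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. Write $\omega^X$ for elliptic measure, $\sigma$ for surface measure, $\delta(X)=\operatorname{dist}(X,\partial\Omega)$ and $\Delta(P,r)=B(P,r)\cap\partial\Omega$. For a Borel set $H\subset\partial\Omega$, the solution with data $\chi_H$ is
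$$u_H(X)=\omega^X(H).$$
It is continuous in $\Omega$ and belongs to $W^{1,2}_{\rm loc}(\Omega)$. Unless stated otherwise, constants depend only on $n$, the ellipticity and the Lipschitz character.

The main theorem of [KKPT] is the following. It is Corollary 3.2, Remark 3.1 and Theorem 4.1 in the arXiv version, whose numbering we use.

**Theorem A.** *Suppose that, for all bounded Borel sets $H\subset\partial\Omega$ and all surface balls,*
$$\int_{B(P,r)\cap\Omega}|\nabla u_H|^2\,\delta\,dX\le\Lambda\,\sigma(\Delta(P,r)).\tag{1}$$
*Then elliptic measure belongs to $A_\infty(\sigma)$. Consequently there is $p_0<\infty$ such that, for $p_0\le p<\infty$, the solution $u$ with data $f\in C_c(\partial\Omega)$ satisfies $\|u^*\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$. Here $u^*$ is the nontangential maximal function, $p_0$ also depends on $\Lambda$, and $C$ also depends on $\Lambda$ and $p$.*

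The same paper gives a quantitative version on a single cube (Theorem 3.1). It also gives a version in which (1) is replaced by an $L^p$ bound for the square function in terms of $u^*$ (Theorems 3.2 and 4.2). We prove all of these.

### Known proofs

Theorem A improved the BMO criterion of [DKP]. Two routes to it are known.

The first is that of [KKPT], which builds on [KKoPT]. Given a set $E$ of small elliptic measure, one constructs a single set $H$ such that $u_H$ oscillates at many scales above every point of $E$. One must show that the other scales do not cancel the oscillation at a given scale. This requires evaluating $u_H$ close to the boundary and choosing small parameters in the right order. Moser's estimate, Poincaré's inequality and an overlap count then turn the oscillations into a square function bound. Dindoš, Petermichl and Pipher [DPP] kept this strategy and simplified its key estimate using the maximum principle. The strategy is adapted to other settings in [HLM, DFM, CHMT, FP].

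The second route is designed for much rougher domains. Garnett, Mourgoglou and Tolsa [GMT] construct test solutions from data on disjoint sets of nearly full harmonic measure, and use them to obtain a corona decomposition. In [AGMT, CHM] this is extended to elliptic operators, and the test solutions are added with random signs. A further argument in [CHM] passes from the corona decomposition to $A_\infty$ in well-connected domains.

### What is new

Our proof has three steps.

1. If $F$ carries half the elliptic measure of a cube $Q$, then $u_F$ drops by a fixed amount along every vertical line over $Q$, as one moves *away* from the boundary. This is read off from the change of pole formula.
2. A set of small elliptic measure is covered many times by cubes which contain pairwise disjoint sets $F$ of this kind.
3. Random signs add up the energies of the corresponding solutions $u_F$.

Step 2 is a standard Calderón–Zygmund stopping time. It is the case $\varepsilon_0=1/2$ of the good covers of [KKoPT]; compare [CHMT, §3.1]. The idea of Step 3 comes from [GMT, AGMT, CHM]. We prove both in full.

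The new points are Step 1 and the direct combination of the three steps. Compared with the first route, there are no interactions between scales to estimate, no error terms, no Moser or Poincaré inequality, and no overlap count. The pointwise estimate [KKPT, Proposition 3.1], on which the original proof rests, is bypassed entirely. Compared with the second route, there are no special data to construct and no corona decomposition.

The resulting theorem is also stronger, since only one partial derivative of $u_H$ has to satisfy the Carleson estimate. To my knowledge this has not been recorded before for general $L$.

## 2. Setting and statements

Near a boundary point, after a rigid motion, $\Omega$ coincides with $\{(x,s):s>\varphi(x)\}$, where $\|\nabla\varphi\|_\infty\le M$. We use the coordinates $(x,t)$ with $t=s-\varphi(x)$. Well inside such a chart,
$$dX=dx\,dt,\qquad \partial_t=\partial_s,\qquad \frac{t}{1+M}\le\delta\le t,\qquad d\sigma\approx dx.$$

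A *cube* is a half-open cube $Q\subset\mathbb R^{n-1}$, identified with the corresponding piece of $\partial\Omega$. (Faces are null for doubling measures, so this convention does not affect the statements.) It has centre $x_Q$, side $\ell(Q)$ and Lebesgue measure $|Q|$. Put
$$T(Q)=Q\times(0,\ell(Q)),\qquad A_Q=(x_Q,\ell(Q)).$$
In a graph domain all cubes are allowed, and we set $r_0=\infty$. In a bounded domain we use only cubes that lie well inside a chart and have side at most $r_0$, a small multiple of the chart radius.

A pole $Y$ is *admissible* for $Q$ if $\delta(Y)\ge\ell(Q)/(1+M)$. It is then admissible for every subcube of $Q$. The point $A_Q$ is admissible for $Q$, and any fixed pole is admissible for all sufficiently small cubes.

**Change of pole formula** ([CFMS], [Ken, Ch. 1, §3]; for non-symmetric $A$ see [KKoPT, §1, (1.15)]). *There is $C_0\ge2$ such that, if $Y$ is admissible for $Q$ and $\omega=\omega^Y$, then $\omega(Q)>0$ and*
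$$\frac1{C_0}\,\frac{\omega(F)}{\omega(Q)}\le u_F(x,t)\le C_0\,\frac{\omega(F)}{\omega(Q)}\tag{P}$$
*for all Borel $F\subset Q$, all $x\in Q$ and all $t\in[\ell(Q)/2,\ell(Q)]$.*

The formula is often stated as $\omega^Y(F)\approx\omega^Y(\Delta)\,\omega^{A_\Delta}(F)$, for $F\subset\Delta=\Delta(P,r)$, $Y\notin B(P,4r)$ and $A_\Delta$ a corkscrew point. To obtain (P), take $\Delta\supset Q$ with $r\approx\ell(Q)$. Harnack's inequality gives $\omega(F)\approx\lambda\,u_F(x,t)$ with $\lambda=\omega(\Delta)$. If instead $Y\in B(P,4r)$, Harnack's inequality alone gives this with $\lambda=1$. Now divide by the case $F=Q$ and use the standard bound $u_Q(x,t)\approx1$.

Formula (P) is also an input to [KKPT]. It holds for every $L$, including those with singular elliptic measure.

From now on, $Q_0$ is a cube and $\omega=\omega^Y$, with $Y$ admissible for $Q_0$. For a Borel set $E\subset Q_0$ put
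$$\Theta(E)=1+\log\frac{\omega(Q_0)}{\omega(E)}\in[1,\infty].$$

**Theorem 1.** *Suppose that*
$$\iint_{T(Q_0)}|\partial_tu_H|^2\,t\,dx\,dt\le\Lambda|Q_0|\qquad\text{for every Borel }H\subset Q_0.\tag{2}$$
*Then every Borel set $E\subset Q_0$ satisfies*
$$\frac{|E|}{|Q_0|}\le\frac{C(1+\Lambda)}{\Theta(E)}.$$

When $Y=A_{Q_0}$, (P) gives $\omega(Q_0)\ge1/C_0$, so $\log(1/\omega(E))\le C\,\Theta(E)$. Thus Theorem 1 contains [KKPT, Theorem 3.1], which assumes the estimate for the full gradient on a larger box.

For the second criterion, fix an aperture $\gamma>M$. In the half-space this allows every vertical cone. Set
$$\Gamma(P)=\{X\in\Omega:|X-P|\le(1+\gamma)\delta(X)\},$$
$$Su(P)^2=\int_{\Gamma(P)}|\nabla u|^2\,|X-P|^{2-n}\,dX,\qquad u^*(P)=\sup_{\Gamma(P)}|u|.$$
Let $\alpha\in(0,1)$ be a boundary Hölder exponent for $L$ and its adjoint, depending only on $n$, $M$ and the ellipticity.

**Theorem 2.** *Let $\frac{n-1}{n-2+\alpha}<p<\infty$. Suppose that $\|Su_H\|_{L^p(\sigma)}\le\Lambda\|u_H^*\|_{L^p(\sigma)}$ for every Borel $H\subset Q_0$. Then every Borel set $E\subset Q_0$ satisfies*
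$$\frac{|E|}{|Q_0|}\le\frac{C(1+\Lambda^p)}{\Theta(E)^{p/2}},$$
*where $C$ also depends on $p$ and $\gamma$. If the hypothesis holds for all bounded Borel sets $H$, the conclusions of Theorem A hold.*

This range of $p$ contains that of [KKPT, Theorems 3.2 and 4.2], namely $p\ge1+\frac1{n-2}$ for $n\ge3$ and $p$ sufficiently large for $n=2$.

## 3. Proof of Theorem 1

### The grid

Let $Q'$ be a dyadic child of a cube $Q\subset Q_0$, and let $x\in Q'$. Applying (P) to $Q'$ and to $Q$ gives
$$C_0^{-1}\le u_{Q'}(x,\ell(Q'))\le C_0\,\omega(Q')/\omega(Q).$$
The same holds for a sibling of $Q'$. Hence
$$C_0^{-2}\le\omega(Q')/\omega(Q)\le1-C_0^{-2}.$$

Fix an integer $N$ with $(1-C_0^{-2})^N\le1/(4C_0^2)$, and put $D=C_0^{2N}$. Let $\mathcal D$ consist of the dyadic subcubes of $Q_0$ of generations $0,N,2N,\dots$. Each $Q\in\mathcal D\setminus\{Q_0\}$ has a parent $\widehat Q$ in $\mathcal D$, and
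$$\frac1D\le\frac{\omega(Q)}{\omega(\widehat Q)}\le\frac1{4C_0^2}.\tag{3}$$

### Step 1: one cube

**Lemma 3.** *There is $c_0>0$ with the following property. If $Q\in\mathcal D\setminus\{Q_0\}$ and $F\subset Q$ is a Borel set with $\omega(F)\ge\frac12\omega(Q)$, then*
$$\int_{\ell(Q)}^{\ell(\widehat Q)}|\partial_tu_F(x,t)|^2\,t\,dt\ge c_0\qquad\text{for a.e. }x\in Q.$$

*Proof.* Apply (P) to $Q$ and to $\widehat Q$, and use (3). For every $x\in Q$,
$$u_F(x,\ell(Q))\ge\frac1{2C_0},\qquad u_F(x,\ell(\widehat Q))\le C_0\frac{\omega(Q)}{\omega(\widehat Q)}\le\frac1{4C_0}.$$
A continuous $W^{1,2}_{\rm loc}$ function is locally absolutely continuous on almost every vertical line. So, for a.e. $x\in Q$, the Cauchy–Schwarz inequality gives
$$\frac1{16C_0^2}\le\Big(\int_{\ell(Q)}^{\ell(\widehat Q)}|\partial_tu_F|\,dt\Big)^2\le N\log2\int_{\ell(Q)}^{\ell(\widehat Q)}|\partial_tu_F|^2\,t\,dt.\qquad\square$$

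### Step 2: many cubes

Put $K=2D$.

**Lemma 4.** *Let $k\ge1$ be an integer, and let $E\subset Q_0$ be a Borel set with $\omega(E)<K^{-k}\omega(Q_0)$. There are a family $\mathcal S\subset\mathcal D\setminus\{Q_0\}$ and pairwise disjoint Borel sets $F_Q\subset Q$, $Q\in\mathcal S$, such that $\omega(F_Q)\ge\frac12\omega(Q)$ and every point of $E$ lies in $k$ cubes of $\mathcal S$.*

*Proof.* By outer regularity, choose a relatively open set $U\subset Q_0$ containing $E$ with $\omega(U)<K^{-k}\omega(Q_0)$. Put $m(Q)=\omega(U\cap Q)/\omega(Q)$. For $0\le j\le k$, let $\mathcal S_j$ be the family of maximal cubes of $\mathcal D$ with $m(Q)>K^{-j}$, and let $U_j$ be their union. Then $Q_0\notin\mathcal S_j$. Since $U$ is relatively open,
$$\emptyset=U_0\subset U\subset U_1\subset\dots\subset U_k.$$

Let $Q\in\mathcal S_j$ with $j\ge1$. By (3) and maximality,
$$K^{-j}<m(Q)\le D\,m(\widehat Q)\le\tfrac12K^{1-j}.$$
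Hence the families $\mathcal S_j$ are disjoint, and neither $Q$ nor any of its ancestors belongs to $\mathcal S_{j-1}$. Therefore
$$\omega(Q\cap U_{j-1})=\sum_{R\in\mathcal S_{j-1},\ R\subset Q}\omega(R)\le K^{j-1}\omega(U\cap Q)\le\tfrac12\omega(Q).$$

Take $\mathcal S=\mathcal S_1\cup\dots\cup\mathcal S_k$, and put $F_Q=Q\setminus U_{j-1}$ for $Q\in\mathcal S_j$. These sets are pairwise disjoint because $F_Q\subset U_j\setminus U_{j-1}$ and the cubes of $\mathcal S_j$ are disjoint. Every point of $E$ lies in one cube from each of $\mathcal S_1,\dots,\mathcal S_k$. $\square$

### Step 3: random signs

Let $E$, $k$ and $\mathcal S$ be as in Lemma 4, and let $\mathcal S'\subset\mathcal S$ be finite. Choose independent uniform signs $\varepsilon_Q=\pm1$ for $Q\in\mathcal S'$. Let $H_\pm\subset Q_0$ be the union of the sets $F_Q$ with $\varepsilon_Q=\pm1$. Since the $F_Q$ are disjoint,
$$\sum_{Q\in\mathcal S'}\varepsilon_Q\,u_{F_Q}=u_{H_+}-u_{H_-}.\tag{4}$$

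Write $\|u\|^2=\iint_{T(Q_0)}|\partial_tu|^2\,t\,dx\,dt$. Lemma 3, the orthogonality of the signs, and (2) give
$$c_0\sum_{Q\in\mathcal S'}|Q|\le\sum_{Q\in\mathcal S'}\|u_{F_Q}\|^2=\mathbb E\,\|u_{H_+}-u_{H_-}\|^2\le4\Lambda|Q_0|.$$
Letting $\mathcal S'$ increase to $\mathcal S$, we obtain
$$k|E|\le\sum_{Q\in\mathcal S}|Q|\le\frac{4\Lambda}{c_0}|Q_0|.\tag{5}$$

Now let $E\subset Q_0$ be any Borel set. If $\omega(E)=0$, then (5) holds for every $k$, so $|E|=0$. Otherwise let $k\ge0$ be the least integer with $\omega(E)\ge K^{-k-1}\omega(Q_0)$. Then $\Theta(E)\le C(k+1)$. Also $(k+1)|E|\le(1+4\Lambda/c_0)|Q_0|$, by (5) if $k\ge1$ and trivially if $k=0$. This proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem A

The box $T(Q_0)$ lies in a ball of radius $C\ell(Q_0)$ centred on $\partial\Omega$. In it, $|\partial_tu|\le|\nabla u|$ and $t\le(1+M)\delta$. So (1) implies (2) for every cube, with $C\Lambda$ in place of $\Lambda$.

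In a graph domain, fix a cube $Q_1$ and let $\omega=\omega^{A_{Q_1}}$. Theorem 1 applies to every cube $Q\subset Q_1$. Thus for each $\varepsilon>0$ there is $\eta>0$, independent of $Q$ and $Q_1$, such that for Borel $E\subset Q$,
$$\frac{\omega(E)}{\omega(Q)}<\eta\quad\Longrightarrow\quad\frac{|E|}{|Q|}<\varepsilon.$$
This is the $A_\infty$ condition.

In a bounded domain, fix any pole $Y$ and let $\omega=\omega^Y$. A surface ball $\Delta$ of radius $r\le c\min(r_0,\delta(Y))$ lies in a cube $Q_0$ of side $2r$ for which $Y$ is admissible. We have $|Q_0|\approx\sigma(\Delta)$ and $\omega(Q_0)\ge\omega(\Delta)$. So, for Borel $E\subset\Delta$, Theorem 1 gives
$$\frac{\sigma(E)}{\sigma(\Delta)}\le\frac{C(1+\Lambda)}{1+\log\big(\omega(\Delta)/\omega(E)\big)}.$$
This again gives the $A_\infty$ condition.

The $L^p$ estimate is the classical consequence of $A_\infty$, which we quote exactly as [KKPT] does. The density $d\omega/d\sigma$ satisfies a scale-invariant reverse Hölder inequality with some exponent $q>1$ [CF]. That inequality implies $\|u^*\|_p\le C\|f\|_p$ for $q/(q-1)\le p<\infty$; see [Ken, Ch. 1], and [HKMP] for the half-space. $\blacksquare$

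## 5. Proof of Theorem 2

In this section constants may depend on $p$ and $\gamma$.

### The maximal function

Let $P_0\in\partial\Omega$ be the centre of $Q_0$, and put $\ell=\ell(Q_0)$. As in [KKPT], we need the standard decay estimate
$$u_{Q_0}(X)\le C\big(1+|X-P_0|/\ell\big)^{-(n-2+\alpha)}.\tag{6}$$
In the half-space this is [HKMP, Lemma 4.9].

In general it follows from two classical facts about the Green function $G$ ([CFMS], [KKoPT, §1]). Let $A_s$ be a corkscrew point for $\Delta_s=\Delta(P_0,s)$. If $r\le s<r_0$ and $X\notin B(P_0,4s)$, then
$$\omega^X(\Delta_s)\approx s^{n-2}G(X,A_s),\qquad G(X,A_r)\le C(r/s)^\alpha G(X,A_s).$$
The second is the boundary Hölder estimate for the positive adjoint solution $G(X,\cdot)$. Together they give
$$\omega^X(\Delta_r)\le C(r/s)^{n-2+\alpha}\,\omega^X(\Delta_s)\le C(r/s)^{n-2+\alpha}.$$
Choose $r\approx\ell$ with $Q_0\subset\Delta_r$, and $s=c|X-P_0|$ with $c$ small. This proves (6) if $s\ge r$. If $s<r$, then (6) follows from $u_{Q_0}\le1$.

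For $X\in\Gamma(P)$ we have $|P-P_0|\le(2+\gamma)|X-P_0|$, because $\delta(X)\le|X-P_0|$. Hence
$$u_{Q_0}^*(P)\le C\big(1+|P-P_0|/\ell\big)^{-(n-2+\alpha)}.$$
Since $p(n-2+\alpha)>n-1$, summing over dyadic annuli gives $\|u_{Q_0}^*\|_p^p\le C|Q_0|$. For $H\subset Q_0$ we have $0\le u_H\le u_{Q_0}$, so the hypothesis yields
$$\|Su_H\|_p^p\le C\Lambda^p|Q_0|\qquad\text{for every Borel }H\subset Q_0.\tag{7}$$

### The square function

Let $E$, $k$ and $\mathcal S$ be as in Lemma 4. Fix $Q\in\mathcal S$ and $P=(x,0)\in Q$, and put $\kappa=(\gamma-M)/(1+M)^2$. If $X=(y,t)\in T(Q_0)$ and $|y-x|\le\kappa t$, then
$$|X-P|\le t+(1+M)\kappa t\le(1+\gamma)\delta(X).$$
Thus $\Gamma(P)$ contains $V\times(\ell(Q),\ell(\widehat Q))$, where $V=\{y\in Q:|y-x|\le\kappa\ell(Q)\}$. We have $|V|\ge c|Q|$, and $|X-P|^{2-n}\approx t/|Q|$ on this product. Integrating Lemma 3 over $V$ gives
$$Su_{F_Q}\ge c\quad\text{on }Q.\tag{8}$$

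In place of orthogonality we use the Khintchine–Kahane inequality [Kah]: for finitely many vectors $h_i$ in a Hilbert space,
$$\Big(\sum_i\|h_i\|^2\Big)^{p/2}\le C_p\,\mathbb E\,\Big\|\sum_i\varepsilon_ih_i\Big\|^p.$$
Let $\mathcal S'\subset\mathcal S$ be finite. By (7), for a.e. $P$ the gradients $\nabla u_{F_Q}$, $Q\in\mathcal S'$, belong to $L^2(\Gamma(P),|X-P|^{2-n}dX)$. Apply the inequality to them and integrate in $P$. Using (8), (4) and (7), we get
$$\int_{Q_0}\Big(\sum_{Q\in\mathcal S'}\chi_Q\Big)^{p/2}dx\le C\,\mathbb E\,\big\|S(u_{H_+}-u_{H_-})\big\|_p^p\le C\Lambda^p|Q_0|.$$
By monotone convergence, $k^{p/2}|E|\le C\Lambda^p|Q_0|$. Choosing $k$ as at the end of Section 3 gives the stated bound. If the hypothesis holds for all bounded Borel sets $H$, this bound holds for every cube, and the conclusions of Theorem A follow as in Section 4. $\blacksquare$
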